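\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Essential spectrum and spectral Ricci bounds]{The essential spectrum under spectral lower bounds for the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete non-compact $n$-manifold on which $-\gamma\Delta+{\rm Ric}$ is asymptotically non-negative at infinity. We prove that the $L^2$ essential spectrum of the Laplacian is $[0,+\infty)$ if $\gamma<\frac4{n-1}$, which is optimal. For $n\ge3$ and $\gamma<\frac1{n-1}+\frac1{n-2}$, the same holds in $L^p$ for every $p\in[1,+\infty]$. The case $\gamma=0$ is a theorem of Lu and Zhou. For $n\geq4$ and $\gamma>\frac2{n-2}$, we construct examples whose $L^p$ essential spectrum contains non-real points for every $p\neq2$.
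\end{abstract}

\maketitle

\section{Introduction}

A complete non-compact manifold with little negative curvature is expected to have the same spectrum as Euclidean space. For manifolds with non-negative sectional or Ricci curvature, this was confirmed under additional hypotheses by Escobar~\cite{E}, J.~Li~\cite{Li}, Donnelly~\cite{Do} and others. J.-P.~Wang~\cite{W} removed those hypotheses and allowed a small, quadratically decaying negative part of the Ricci curvature. Lu and Zhou~\cite{LZ} then showed that the condition $\varliminf_{x\to\infty}{\rm Ric}\geq 0$ alone forces all the $L^p$ essential spectra to be $[0,+\infty)$.

More is known for $p=2$. Under assumptions on the volume, Kumura~\cite{Ku} and Charalambous--Lu~\cite{CL1} obtained criteria involving only the radial Ricci curvature. By~\cite[Theorem 1.4]{CL2}, it is enough that the Ricci curvature be asymptotically non-negative on a sequence of expanding balls. On the other hand, bounded curvature and uniformly sub-exponential volume growth do not exclude gaps in the spectrum; see Schoen--Tran~\cite{ST}.

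In this paper we replace the pointwise curvature bound by a spectral one. Such bounds arise on stable minimal hypersurfaces, and have been studied in~\cite{LW,CR,APX,CMMR}, among other places. Throughout, $M$ is a complete, connected, non-compact Riemannian manifold of dimension $n\geq2$, and $\ric(x)$ is the lowest eigenvalue of the Ricci tensor at $x$.

\begin{definition}
Let $\gamma,k\geq0$. An open set $\Omega\subset M$ satisfies $S(\gamma,k)$ if
\[
\int_\Omega \gamma|\nabla\phi|^2+(\ric+k)\phi^2\geq0\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\]
The manifold satisfies $S_\infty(\gamma)$ if, for every $k>0$, the complement of some compact set satisfies $S(\gamma,k)$.
\end{definition}

Condition $S_\infty(0)$ is the hypothesis of Lu and Zhou, and $S_\infty(\gamma)$ becomes weaker as $\gamma$ increases. Put
\[
\gamma_2=2,\qquad \gamma_n=\frac1{n-1}+\frac1{n-2}\quad(n\geq3).
\]
Our first theorem extends~\cite[Theorem 1]{LZ} from $\gamma=0$ to $\gamma<\gamma_n$.

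\begin{theorem}\label{t1}
If $M$ satisfies $S_\infty(\gamma)$ for some $\gamma<\gamma_n$, then for each $1\le p\le\infty$ its $L^p$ essential spectrum equals $[0,+\infty)$.
\end{theorem}

The proofs in~\cite{W,LZ} rest on Sturm's theorem~\cite{St} that the spectrum does not depend on $p$ when the Ricci curvature is bounded below and the volume growth is uniformly sub-exponential. That theorem is not available here. For $n\geq4$ and any $\gamma>0$, our hypothesis even allows exponential volume growth (Remark~\ref{growth}).

For $p=2$ we obtain the optimal range of $\gamma$, under a hypothesis which is weaker than $S_\infty(\gamma)$.

\begin{theorem}\label{t2}
Let $\gamma<\frac4{n-1}$. Suppose that there are balls $B(x_j,R_j)\subset M$ satisfying $S(\gamma,k_j)$, where $R_j\to\infty$ and $k_j\to0$. Then the $L^2$ essential spectrum of $M$ equals $[0,+\infty)$.
\end{theorem}

Hyperbolic space satisfies $S(\frac4{n-1},0)$ and has spectrum $[\frac{(n-1)^2}4,+\infty)$, so the range cannot be enlarged. The same constant governs the splitting theorem of~\cite{APX,CMMR}. The closest earlier results are~\cite{CL2}, which contains the case $\gamma=0$, and the recent estimate of Jin~\cite{J}, which shows that in this range the \emph{bottom} of the spectrum is $0$. The radial criteria of~\cite{Ku,CL1} are of a different kind, and we do not claim to recover them.

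One might expect Theorem~\ref{t1} to hold for all $\gamma<\frac4{n-1}$ as well. This is false in every dimension $n\geq4$.

\begin{theorem}\label{t3}
Let $n\geq4$ and $\gamma>\frac2{n-2}$. There is a complete metric on $\mathbb R^n$ which satisfies $S_\infty(\gamma)$ and whose $L^p$ essential spectrum contains non-real points for every $p\in[1,+\infty]\setminus\{2\}$.
\end{theorem}

Thus, for $n\geq3$, the constant $\gamma_n$ is within $\frac1{(n-1)(n-2)}$ of the best possible one (for $n=3$, use hyperbolic space). We do not close this remaining gap.

The proofs do not use the Laplacian comparison theorem. In Theorem~\ref{t1}, the role of volume growth is played by a $W^{1,q}$ capacity of points with $q>n$. In Theorem~\ref{t2}, the role of the distance function is played by a solution of $\Delta v=a|\nabla v|$. An application to minimal hypersurfaces is given in the last section.

\section{Preliminaries}

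We write $\Delta=\dv\nabla$. For $1\le p<\infty$, let $\Delta_p$ be the generator of the heat semigroup on $L^p(M)$, and let $\Delta_\infty=\Delta_1^*$. The spectrum of $-\Delta_p$ is denoted by $\sigma_p$. The essential spectrum is what remains of $\sigma_p$ after the isolated eigenvalues of finite algebraic multiplicity are removed. In particular, it equals $[0,+\infty)$ whenever $\sigma_p$ does.

Let $v$ be a real function belonging to $W^{2,p}_{loc}(\Omega)$ for all $p<\infty$, and let $F=|\nabla v|$. On the open set $\{F>0\}$ we put
\[
\nu=\frac{\nabla v}F,\qquad \ell=\log F,\qquad H=\dv\nu=\frac{\Delta v}F-\ell_\nu .
\]
A subscript $\nu$ denotes the derivative along $\nu$, and $\nabla^T$ is the part of the gradient orthogonal to $\nu$. Integrals involving these quantities or $1/F$ are taken over $\{F>0\}$. We also put $\theta=\frac{n-2}{n-1}$.

Testing a spectral inequality with powers of $F$ is a classical device for harmonic functions; see~\cite{SY,LW}. We need a version for general $v$.

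\begin{lemma}\label{l1}
Let $\Omega$ satisfy $S(\gamma,k)$ and let $\beta>0$. Assume that $\beta\geq1$, or that $|\Delta v|\le CF$. Let $\zeta$ be Lipschitz with compact support in $\Omega$, and put $\phi=\zeta F^\beta$ and
\[
\mathcal B=\gamma|\nabla\phi|^2+\theta H^2\phi^2+2H\phi\phi_\nu-2\phi\la\nabla^T\ell,\nabla\phi\ra+k\phi^2 .
\]
Then $\varliminf_{\delta\to0}\int_{\{F>\delta\}}\mathcal B\geq0$.
\end{lemma}

{\bf Proof.} Let $W=\frac12\nabla F^2-(\Delta v)\nabla v$. For smooth $v$, the Bochner formula reads
$\dv W=|\nabla^2v|^2-(\Delta v)^2+{\rm Ric}(\nabla v,\nabla v)$. By approximation it holds weakly for our $v$. Put $F_\delta=\max(F,\delta)$, $\phi_\delta=\zeta F_\delta^\beta$ and $\xi=\phi_\delta^2/F_\delta^2$. Then
\begin{equation}\label{boch}
\int \ric\, F^2\xi\le\int -\la W,\nabla\xi\ra-\xi\left(|\nabla^2v|^2-(\Delta v)^2\right).
\end{equation}

On $\{F>\delta\}$ we have $W=F^2(\nabla^T\ell-H\nu)$ and
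\[
|\nabla^2v|^2\geq F^2\Big(\ell_\nu^2+2|\nabla^T\ell|^2+\frac{H^2}{n-1}\Big).
\]
It follows that $|\nabla^2v|^2-(\Delta v)^2\geq2\la W,\nabla\ell\ra-\theta F^2H^2$. Since $\nabla\xi=2F^{-2}\phi\nabla\phi-2\xi\nabla\ell$, the integrand on the right of~\eqref{boch} is at most $\mathcal B-\gamma|\nabla\phi|^2-k\phi^2$ there.

On $\{F\le\delta\}$ we have $|W|\le\delta(|\nabla^2v|+|\Delta v|)$, so the same integrand is at most
\[
2\delta^{2\beta}|\nabla\zeta|^2+2\delta^{2\beta-2}\zeta^2(\Delta v)^2 .
\]
The integral of this over $\{F\le\delta\}$ tends to $0$ under either assumption. (For $\beta=1$, note that $\Delta v=0$ almost everywhere on $\{F=0\}$.)

Finally, $S(\gamma,k)$ applied to $\phi_\delta$ gives
\[
0\le\int_{\{F>\delta\}}(\gamma|\nabla\phi|^2+k\phi^2)+\int\ric\,F^2\xi+O(\delta^{2\beta}).
\]
Together with~\eqref{boch}, this proves the lemma.
\qed

\begin{lemma}\label{l2}
In Lemma~\ref{l1}, assume also that $\gamma\beta^2<2\beta-\theta$. Then
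\[
\int\zeta^2F^{2\beta}|\nabla\ell|^2\le C(n,\gamma,\beta)\int F^{2\beta}\Big(|\nabla\zeta|^2+k\zeta^2+\zeta^2\frac{(\Delta v)^2}{F^2}\Big).
\]
\end{lemma}

{\bf Proof.} Let $E=|\nabla\zeta|+|\zeta\Delta v|/F$. Substituting $H=\Delta v/F-\ell_\nu$, we find
\[
F^{-2\beta}\mathcal B\le\zeta^2\left((\gamma\beta^2-2\beta)|\nabla\ell|^2+\theta\ell_\nu^2+k\right)+CE\left(E+|\zeta||\nabla\ell|\right).
\]
The quadratic form in $\nabla\ell$ is negative definite. We absorb the mixed term, integrate over $\{F>\delta\}$, and let $\delta\to0$.
\qed

\smallskip
We shall use Weyl's criterion in the following weak form (compare~\cite{CL1}).

\begin{lemma}\label{weyl}
Let $\lambda\geq0$. Suppose that for every $\eps>0$ there are a function $u\neq0$ and a vector field $Y$, both complex, compactly supported and of class $H^1$, such that
\[
\|\nabla u-Y\|_{L^2}+\|\dv Y+\lambda u\|_{L^2}\le\eps\|u\|_{L^2}.
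\]
Then $\lambda\in\sigma_2$.
\end{lemma}

{\bf Proof.} Otherwise $\xi=(-\Delta-\lambda)^{-1}u$ satisfies $\|\xi\|_{H^1}\le C\|u\|_{L^2}$, and
\[
\|u\|^2_{L^2}=\int\la\nabla u-Y,\nabla\bar\xi\ra-(\dv Y+\lambda u)\bar\xi\le C\eps\|u\|_{L^2}^2 .
\]
This is impossible for small $\eps$.
\qed

\section{Proof of Theorem~\ref{t1}}

Since $\gamma_n<\frac4{n-1}$, Theorem~\ref{t1} is a consequence of Theorem~\ref{t2}, which is proved independently in the next section, and of the following statement.

\begin{theorem}\label{t4}
If $M$ satisfies $S_\infty(\gamma)$ with $\gamma<\gamma_n$, then $\sigma_2\subset\sigma_p\subset[0,+\infty)$ for all $p\in[1,+\infty]$.
\end{theorem}

In this section we fix $\gamma<\gamma_n$ and put
\[
\beta=\max(n-2,1),\qquad q=2\beta+2 .
\]
Then $q>n$, $q\geq4$, and $\gamma_n=(2\beta-\theta)/\beta^2$. Moreover,
\begin{equation}\label{num}
\gamma\beta^2<2\beta-\theta,\qquad \gamma\beta<2,\qquad \theta\le\frac\beta{\beta+1}.
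\end{equation}
For $x\in M$ and $s>0$ define
\[
c_x(s)=\inf\Big\{\int_M\left(|\nabla\eta|^2+s^2\eta^2\right)^{q/2}:\ \eta\in W^{1,q}_0(M),\ \eta(x)=1\Big\}.
\]
This is non-decreasing in $s$, and it is positive because $q>n$. The idea of measuring a degenerating geometry by $W^{1,q}$ energies instead of distances appears in the work of Lee, Naber and Neumayer~\cite{LNN} on scalar curvature.

\begin{prop}\label{decay}
There are $L\geq1$ and $\alpha\in(0,1)$, depending only on $n$ and $\gamma$, with the following property. If $B(x,2L/s)$ satisfies $S(\gamma,s^2)$, then $c_x(s/2)\le\alpha\, c_x(s)$.
\end{prop}

{\bf Proof.} After rescaling the metric we may take $s=1$. Write $c=c_x(1)$. The constants $C$ below depend only on $n$ and $\gamma$, and not on $L\geq1$.

\smallskip
{\it Step 1: the minimizer.} By the direct method and truncation, $c$ is attained by a continuous function $\eta$ with $0\le\eta\le1$. Away from $x$ it solves
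\[
\dv\left((|\nabla\eta|^2+\eta^2)^\beta\nabla\eta\right)=(|\nabla\eta|^2+\eta^2)^\beta\eta .
\]
Non-negative solutions of this equation satisfy the local Harnack inequality~\cite{Tr}, so $\eta>0$. The equation is therefore non-degenerate. Hence $\eta$ is locally $C^1$ with H\"older continuous gradient~\cite{To}, and then smooth, on $M\setminus\{x\}$.

We use the notation of Section 2 for $v=\log\eta$, and put
\[
N=q-1,\qquad \Lambda=\sqrt{1+F^2},\qquad \mu=\eta^N\Lambda^{2\beta},\qquad X=\mu\nabla v .
\]
Then $c=\int\eta\mu\Lambda^2$, and the Euler--Lagrange equation is
\begin{equation}\label{EL}
\int\la X,\nabla\psi\ra+\mu\psi=c\,\psi(x),\qquad\psi\in W_0^{1,q}(M).
\end{equation}
Taking $\psi=\min(\eta/t,1)$ and letting $t\to0$, we obtain the first of the inequalities
\begin{equation}\label{mass}
\int\mu\le c,\qquad \int_{\{\eta\geq1/4\}}\mu F^2\le4c .
\end{equation}
The second follows from the formula for $c$. Away from $x$ we have $\dv X=\mu$, which on $\{F>0\}$ can be written as
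\begin{equation}\label{H}
H=-\tau\ell_\nu-NF+\frac1F,\qquad\tau=1+\frac{2\beta F^2}{\Lambda^2}\in[1,2\beta+1].
\end{equation}

\smallskip
{\it Step 2: an integral gradient estimate.} Let $\xi=(1-d(x,\cdot)/L)_+$. We claim that
\begin{equation}\label{grad}
\int\mu\,\xi^4F^2\le Cc .
\end{equation}
Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,1]$. Put
\[
\zeta=\chi(\eta)\xi^2,\qquad\mu_0=\eta^NF^{2\beta}\le\mu,\qquad E=|\nabla\zeta|+\zeta/F .
\]
The support of $\zeta$ is a compact subset of $B(x,2L)\setminus\{x\}$. We have $|\nabla\zeta|\le2+CF\,\mathbf 1_{\{\eta\geq1/4\}}$, and $\mu_0F^{-2}\le\mu$ because $\beta\geq1$. So~\eqref{mass} gives
\begin{equation}\label{E}
\int\mu_0E^2\le Cc .
\end{equation}

Apply Lemma~\ref{l1} with the cut-off function $\zeta\eta^{N/2}$. Then $\phi=\zeta\sqrt{\mu_0}$ and
$\nabla\phi=\sqrt{\mu_0}\,(\beta\zeta\nabla\ell+\frac N2\zeta F\nu+\nabla\zeta)$. As $\beta\geq1$, the function $\mathcal B$ is bounded, and thus $\int\mathcal B\geq0$. Expanding with~\eqref{H}, we get
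\begin{align*}
\mathcal B\le{}&-\mu_0\zeta^2\Big[\beta(2-\gamma\beta)|\nabla^T\ell|^2+P\ell_\nu^2+QNF\ell_\nu+\Big(\frac1{n-1}-\frac\gamma4\Big)N^2F^2\Big]\\
&+\mu_0\zeta^2+C\mu_0E\left(E+\zeta|\nabla\ell|+\zeta F\right),
\end{align*}
where
\[
P=2\beta\tau-\theta\tau^2-\gamma\beta^2,\qquad Q=2\beta-\gamma\beta-(2\theta-1)\tau .
\]
By~\eqref{num} and the range of $\tau$,
\begin{align*}
P&=(2\beta-\theta-\gamma\beta^2)+(\tau-1)\left(2\beta-\theta(\tau+1)\right)\geq2\beta-\theta-\gamma\beta^2>0,\\
Q&\geq2\beta-\gamma\beta-\frac{\beta-1}{\beta+1}(2\beta+2)=2-\gamma\beta>0 .
\end{align*}
We absorb the terms containing $E$, and use~\eqref{mass} and~\eqref{E}. The result is
\begin{equation}\label{cross}
C^{-1}\int\mu_0\zeta^2F^2\le Cc-\int\mu_0\zeta^2QNF\ell_\nu .
\end{equation}

Now $Q$ and $\Lambda$ are functions of $F$ alone. Define $G$ by $G(0)=0$ and $G'(F)=NQF^{2\beta-1}\Lambda^{-2\beta}$. Since $0\le G'\le C/\Lambda$, we have $0\le G(F)\le CF^{1/2}$. The last term of~\eqref{cross}, with its sign, equals
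\[
-\int\zeta^2\la X,\nabla G(F)\ra=\int G(F)\left(\mu\zeta^2+\la X,\nabla\zeta^2\ra\right).
\]
Because $\chi'\le0$ and $\la X,\nabla\eta\ra\geq0$, we have $\la X,\nabla\zeta^2\ra\le4\mu F\chi^2\xi^3\le4\mu F\zeta^{3/2}$. Also $\mu F^2\le2^\beta\mu_0F^2+\mu$. Therefore
\[
\int\mu(\zeta F)^2\le Cc+C\int\mu\left((\zeta F)^{1/2}+(\zeta F)^{3/2}\right).
\]
All these integrals are finite, so Young's inequality and~\eqref{mass} give $\int\mu\zeta^2F^2\le Cc$. Adding the second inequality of~\eqref{mass}, we obtain~\eqref{grad}.

\smallskip
{\it Step 3: conclusion.} Take $\psi=\xi^4(1+v/L)_+$ in~\eqref{EL}. Then $\psi(x)=1$ and $\psi\le e^L\eta$. By~\eqref{mass} and~\eqref{grad},
\[
c\le e^L\int\eta\mu+\frac1L\int\mu\left(\xi^4F^2+4\xi^3F\right)\le e^L\int\eta\mu+\frac{Cc}L .
\]
Fix $L\geq\max(1,2C)$. Then $\int\eta\mu\geq\frac12e^{-L}c$. Using $\eta$ as a competitor for $c_x(\frac12)$, we find
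\[
c_x(\tfrac12)\le\int\eta^q\left(\Lambda^2-\tfrac34\right)^{q/2}\le\int\eta\mu\left(\Lambda^2-\tfrac34\right)\le\left(1-\tfrac38e^{-L}\right)c .
\]
\qed

\begin{prop}\label{apriori}
Let $M$ satisfy $S_\infty(\gamma)$ and let $z\in\mathbb C\setminus[0,+\infty)$. There are a compact set $K$ and a number $\delta>0$ such that
\[
\|f\|_{L^\infty}\le\delta^{-1}\|\Delta f+zf\|_{L^\infty}+\sup_K|f|
\]
for every bounded function $f$ whose distributional Laplacian is bounded.
\end{prop}

{\bf Proof.} Such an $f$ lies in $W^{2,p}_{loc}$ for all $p<\infty$. Let $i,j$ be positive integers, to be chosen at the end. Put $t=2^i$, $s=2^{-j}$ and $\delta=s^{q/2}$. Choose $K$ so that $B(x,2L/s)$ satisfies $S(\gamma,s^2)$ for every $x\notin K$. It is enough to show that
\[
|f|\le1\ \text{ and }\ |\Delta f+zf|\le\delta\ \text{ on }M\quad\Longrightarrow\quad|f(x)|\le\tfrac12\ \text{ for }x\notin K .
\]
Fix such $f$ and $x$. The constants $C$ now depend only on $n$, $\gamma$ and $z$. Proposition~\ref{decay} applies to every parameter $s'\geq s$, so
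\begin{equation}\label{iter}
c_x(s)\le\alpha^jc_x(1),\qquad c_x(1)\le\alpha^ic_x(t).
\end{equation}

For $s'\in\{s,1\}$, choose a compactly supported Lipschitz function $\eta_{s'}$ with values in $[0,1]$ such that $\eta_{s'}(x)=1$ and $\int|\nabla\eta_{s'}|^q+(s'\eta_{s'})^q\le Cc_x(s')$. Let $\eta=\eta_s\eta_1(1-d(x,\cdot))_+$. Then $\eta(x)=1$, $\eta\le\eta_s$, and
\[
J:=\int(\eta+|\nabla\eta|)^q\le Cc_x(1).
\]

We first show that $f\eta$ is small in $L^q$. With $\zeta=\eta_s^{q/2}$,
\[
\int\zeta^2|\nabla f|^2-z\int\zeta^2|f|^2=-\int\zeta^2\bar f(\Delta f+zf)-2\int\zeta\bar f\la\nabla\zeta,\nabla f\ra .
\]
Since $z\notin[0,+\infty)$, we have $A+B\le C|A-zB|$ for all $A,B\geq0$. By the Cauchy--Schwarz inequality,
\[
\int\eta_s^q|f|^2\le C\delta^2\int\eta_s^q+C\int|f|^2\eta_s^{q-2}|\nabla\eta_s|^2 .
\]
Young's inequality and $|f|\le1$ now give
\begin{equation}\label{small}
\int|f\eta|^q\le\int\eta_s^q|f|^2\le C\int s^q\eta_s^q+|\nabla\eta_s|^q\le Cc_x(s).
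\end{equation}

Next we bound the gradient. Let $v$ be the real or the imaginary part of $f$, so that $|v|\le1$ and $|\Delta v|\le C$. Put $F=|\nabla v|$ and $I=\int\eta^qF^q$. We claim that $I\le CJ$, and for this we may assume $I\geq J$. Lemma~\ref{l2}, with $\zeta=\eta^{q/2}$ and $k=1$, and H\"older's inequality yield
\begin{align*}
\int\eta^qF^{q-2}|\nabla\ell|^2&\le C\int(\eta F)^{q-2}(\eta^2+|\nabla\eta|^2)+(\eta F)^{q-4}\eta^4\\
&\le CI^{1-2/q}J^{2/q}.
\end{align*}
Consequently
\begin{align*}
I&=-\int v\,\dv(\eta^qF^{q-2}\nabla v)\\
&\le C\int\eta^qF^{q-2}+\eta^qF^{q-1}|\nabla\ell|+(\eta F)^{q-1}|\nabla\eta|\le CI^{1-1/q}J^{1/q},
\end{align*}
which proves the claim. Thus $\int|\nabla(f\eta)|^q\le Cc_x(1)$.

Finally, we test $c_x(t)$ with a multiple of $|f|\eta$. By~\eqref{small},
\[
|f(x)|^qc_x(t)\le Cc_x(1)+Ct^qc_x(s).
\]
By~\eqref{iter}, $|f(x)|^q\le C\alpha^i+C2^{iq}\alpha^j$. We choose first $i$ and then $j$ so large that the right side is at most $2^{-q}$.
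\qed

\smallskip
{\bf Proof of Theorem~\ref{t4}.} Let $U=\mathbb C\setminus[0,+\infty)$ and $z\in U$. By local elliptic estimates, restriction to $K$ is a compact map from the domain of $\Delta_\infty$, with its graph norm, to $C(K)$. Proposition~\ref{apriori} therefore shows that $\Delta_\infty+z$ has finite-dimensional kernel and closed range. By the closed range theorem, $\Delta_1+z$ is semi-Fredholm.

The set $U$ is connected and meets the resolvent set of $-\Delta_1$. By the stability theory of semi-Fredholm operators~\cite[Chapter IV, \S5.6]{K}, $\sigma_1\cap U$ consists of isolated eigenvalues of finite algebraic multiplicity. Hence $R_1(z)$ is meromorphic on $U$, where $R_p(z)=(-\Delta_p-z)^{-1}$.

For $\phi,\psi\in C_c^\infty(M)$, the functions $\int\psi R_1(z)\phi$ and $\int\psi R_2(z)\phi$ agree when ${\rm Re}\,z<0$, and hence throughout $U$. The second one is holomorphic. So $R_1$ has no poles, and $R_2(z)$ is bounded on $L^1$ for all $z\in U$. Since $R_2(z)$ equals its transpose, it is bounded on every $L^p$ by duality and interpolation. For $p<\infty$, the resolvent identities between $z$ and $-1$ extend to $L^p$ by density, and show that the extension is $R_p(z)$. Also $\sigma_\infty=\sigma_1$. Thus $\sigma_p\subset[0,+\infty)$ for all $p$.

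The other inclusion is the usual duality argument (cf.~\cite{HV}). Let $p<\infty$ and $\lambda\in[0,+\infty)\setminus\sigma_p$. Then $R_2(z)$ stays bounded on $L^p$ as $z\to\lambda$ in $U$. It stays bounded on the dual space too, and hence on $L^2$. Therefore $\lambda\notin\sigma_2$.
\qed

\section{Proof of Theorem~\ref{t2}}

Fix $\lambda\geq0$ and let $R\geq1$ be large. By hypothesis, some ball $B(x,5R)$ satisfies $S(\gamma,R^{-2})$. Put $r=d(x,\cdot)$ and $A=\{2R\le r\le3R\}$. Take a smooth bounded domain containing the closure of this ball, and let $\Omega$ be obtained from it by removing a small closed geodesic ball about $x$, of radius less than $R$. Since $M$ is non-compact, $\Omega$ has an inner and a non-empty outer boundary.

Let $a=1/R$ for $r\le2R$, let $a=-1/R$ for $r\geq3R$, and let $a$ be affine in $r$ on $A$. Consider the problem
\[
\Delta v=a|\nabla v|\ \text{ in }\Omega,
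\]
with $v=0$ on the inner boundary and $v=1$ on the outer boundary.

A solution exists by the Leray--Schauder theorem in $C^1(\overline\Omega)$. Indeed, multiply $a$ and the boundary values by a parameter in $[0,1]$. Any solution of the resulting problem satisfies a linear equation with drift bounded by $1$. Hence $0\le v\le1$ by the maximum principle, and $v$ is bounded in each $W^{2,p}(\Omega)$, $p<\infty$, independently of the parameter.

If $\mathbf n$ is the outward normal, then $a\,\pa_{\mathbf n}v\le0$ on both parts of $\pa\Omega$. Thus, with $F=|\nabla v|$,
\[
\int_\Omega a^2F=\int_\Omega a\Delta v\le\int_\Omega|\nabla a|F\le\frac2{R^2}\int_AF .
\]
As $a^2=R^{-2}$ outside $A$ and $v$ is not constant, it follows that
\begin{equation}\label{flux}
0<\int_\Omega F\le3\int_AF .
\end{equation}

Let $\zeta$ be a cut-off function equal to $1$ on $A$ and supported in $\{R\le r\le4R\}$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le1/R$. For $\beta=\frac12$, the condition of Lemma~\ref{l2} is exactly $\gamma<\frac4{n-1}$. Put $\phi=\zeta F^{1/2}$. Since $H=a-\ell_\nu$, that lemma and~\eqref{flux} give
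\begin{equation}\label{slow}
\int_{\{F>0\}}|\nabla\phi|^2+\phi^2\left(|\nabla\ell|^2+H^2\right)\le\frac C{R^2}\int\phi^2 .
\end{equation}

We now cut $\phi$ into pieces on which $F$ is almost constant. Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$, and define
\begin{gather*}
\chi_j=\chi(\sqrt R\,\ell-j),\qquad F_j=e^{j/\sqrt R},\\
u_j=\chi_j\phi\,e^{i\sqrt\lambda\,v/F_j},\qquad Y_j=i\sqrt\lambda\,u_j\nu .
\end{gather*}
Both $u_j$ and $Y_j$ are of class $H^1$, with compact support in $\{F>0\}$. On the support of $\chi_j$ we have $|F/F_j-1|\le2/\sqrt R$. Hence
\begin{align*}
|\nabla u_j-Y_j|&\le|\nabla(\chi_j\phi)|+2\sqrt{\lambda/R}\,|u_j|,\\
\dv Y_j+\lambda u_j&=i\sqrt\lambda\left(\la\nabla u_j-Y_j,\nu\ra+Hu_j\right).
\end{align*}
Moreover $\sum|u_j|^2=\phi^2$ and $\sum|\nabla\chi_j|^2\le CR|\nabla\ell|^2$. By~\eqref{slow},
\[
\sum_j\left(\|\nabla u_j-Y_j\|^2_{L^2}+\|\dv Y_j+\lambda u_j\|_{L^2}^2\right)\le\frac{C(n,\gamma,\lambda)}R\sum_j\|u_j\|_{L^2}^2 .
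\]
The sum on the right is positive and finite. So the same inequality holds for a single index $j$ with $u_j\neq0$. Since $R$ is arbitrary, Lemma~\ref{weyl} gives $\lambda\in\sigma_2$. Thus $\sigma_2=[0,+\infty)$.
\qed

\section{Manifolds with non-real $L^p$ spectrum}

Here we prove Theorem~\ref{t3}; the notation is independent of that in Sections 2--4. The example has an axis along which waves are trapped and the volume decays exponentially. This produces non-real $L^p$ spectrum, much as a hyperbolic cusp does~\cite{DST}. The negative curvature is absorbed by a Hardy inequality transverse to the axis.

Let $m=n-2\geq2$ and $\gamma>2/m$. Given $\sigma>0$, choose a smooth function $h:(0,\infty)\to[-\frac14,1]$ and a number $r_1>1$ such that
\begin{enumerate}
\item $h=0$ on $(0,1]$, $h<0$ on $(1,r_1)$, and $h>0$ on $(r_1,\infty)$;
\item $h=1$ for large $r$, and $|rh'|\le\sigma$ everywhere.
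\end{enumerate}
Let $f(r)=\exp\int_1^rh(u)u^{-1}du$. There is $r_*>r_1$ such that $f=1$ on $(0,1]$, $f<1$ on $(1,r_*)$, $f>1$ on $(r_*,\infty)$, and $f'(r_*)>0$. For large $r$, the function $f$ is a multiple of $r$. In particular $f\geq C^{-1}\max(1,r)$.

On $M=\mathbb R^{m+1}\times\mathbb R$, with polar coordinates on the first factor, consider
\begin{equation}\label{metric}
g=dr^2+f^2dt^2+B^2g_{S^m},\qquad B=rf(r)\left(1+r^2\cosh^2t\right)^{-\eps/2}.
\end{equation}
For $r\le1$, the quotient $B/r$ is a smooth function of $(r^2,t)$ which equals $1$ at $r=0$. So $g$ is smooth. It is complete because $f$ is bounded below.

\begin{lemma}\label{curv}
If first $\sigma$ and then $\eps>0$ are chosen small enough, the metric~\eqref{metric} satisfies $S_\infty(\gamma)$.
\end{lemma}

{\bf Proof.} The constants $C$ may depend on $f$ and $\gamma$, but not on $\eps\le1$. Put $\kappa=(m+1)h+m-1$. Then $\kappa\geq\frac14$ and $\kappa-2mh=(m-1)(1-h)\geq0$. Hence $h\kappa\le\kappa^2/(2m)$.

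We compute on the base $g_0=dr^2+f^2dt^2$. The function $\Xi=\frac12\log(1+r^2\cosh^2t)$ is a function of $\log r+\log\cosh t$ with bounded first and second derivatives. Since $f\geq r/C$ and $|f'/f|\le1/r$, we get $r|\nabla\Xi|+r^2|\nabla^2\Xi|\le C$.

The Ricci tensor of a warped product has no terms mixing the base and the fibre. On the base it equals $-(f''/f)g_0-m\nabla^2B/B$. For $\eps=0$, its eigenvalues are
\[
-\frac{h\kappa+(m+1)rh'}{r^2}\qquad\text{and}\qquad-\frac{h\kappa+rh'}{r^2}.
\]
Since $\log B=\log(rf)-\eps\Xi$, a positive $\eps$ changes them by at most $C\eps/r^2$.

On the fibre, the Ricci curvature is
\[
\frac{m-1}{B^2}-(m-1)|\nabla\log B|^2-\frac{\Delta_{g_0}B}B .
\]
For $r\le1$ we have $B=re^{-\eps\Xi}\le r$, and this expression is at least $-C\eps/r^2$. For $r\geq1$ it is at least $(m-1)B^{-2}-Cr^{-2}$. The negative part of the latter tends to $0$ at infinity in $M$, because $B\to0$ as $|t|\to\infty$, uniformly for bounded $r$. Altogether,
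\[
\ric\geq-\frac1{r^2}\Big(\frac{\kappa^2}{2m}+(m+1)\sigma+C\eps\Big)-o(1)\quad\text{at infinity}.
\]

Let $Z=\frac\kappa{2r}\pa_r$. The volume density $fB^m$ satisfies $r\pa_r\log(fB^m)=\kappa+1+O(\eps)$. For $\phi$ supported away from the axis, expanding $\int|\nabla\phi+\phi Z|^2\geq0$ gives
\[
\int|\nabla\phi|^2\geq\int(\dv Z-|Z|^2)\phi^2\geq\int\Big(\frac{\kappa^2}4-(m+1)\sigma-C\eps\Big)\frac{\phi^2}{r^2}.
\]
We have $(\frac\gamma4-\frac1{2m})\kappa^2\geq\frac1{64}(\gamma-\frac2m)>0$. Choose $\sigma$, and then $\eps$, so that the error terms are smaller than this number. For each $k>0$ we then obtain $S(\gamma,k)$ outside a compact set, for such $\phi$. The axis has codimension at least $3$, so these functions are dense in $H^1$, and the lemma follows.
\qed

\smallskip
We fix such a metric with $a:=m\eps<1$. Let $J=r^{m-a}f^{m+1}$, and let $A$ be the Friedrichs extension of $-J^{-1}\pa_r J\pa_r$ in $L^2((0,\infty),J\,dr)$. Since $m-a>1$, Hardy's inequality shows that the form domain of $A$ embeds compactly in $L^2((0,R),J\,dr)$ for each finite $R$. For $1\le p<\infty$, $p\neq2$, and $s>0$, put
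\[
\alpha=\frac ap+is,\qquad\zeta=\alpha(a-\alpha)=s^2+\frac{a^2(p-1)}{p^2}+ia\Big(1-\frac2p\Big)s .
\]

\begin{lemma}\label{eig}
For large $s$, the operator $A+\zeta f^{-2}$ has a non-real eigenvalue.
\end{lemma}

{\bf Proof.} Let $V=f^{-2}-1$. Let $A_D$ be the Friedrichs extension of the same differential expression as $A$, on the interval $(0,1)$. Norms and products are those of $L^2(J\,dr)$. We first prove the following.

\smallskip
{\it Claim.} Along a sequence $s\to\infty$, suppose that $\omega\to\omega_\infty$ in $\mathbb C$, that $\|y\|$ is bounded, and that $(A+\zeta V-\omega)y\to u$ in norm. Then a subsequence of $y$ converges in norm to a function $y_\infty$ which vanishes for $r\geq1$ and satisfies $(A_D-\omega_\infty)y_\infty=u$ on $(0,1)$.

\smallskip
Pairing the equation with $y$ gives $\|y'\|^2+\zeta\la Vy,y\ra=O(1)$. The imaginary part shows that $\la Vy,y\ra=O(1/s)$. Hence $\|y'\|^2\le Cs$.

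Next let $\delta=s^{-2/3}$ and $\chi=\max(-1,\min(1,V/\delta))$. Pairing with $\chi y$ gives
\[
|\zeta|\la\chi Vy,y\ra\le C+\|y'\|^2+C\delta^{-1}\|y'\|\le Cs^{7/6}.
\]
Since $\chi V\geq0$, the integral of $|y|^2J$ over $\{|V|\geq\delta\}$ is $O(s^{-1/6})$. The set $\{r\geq r_1,\ |V|<\delta\}$ is an interval of length $O(\delta)$ about $r_*$. On it, $|y|^2\le C\|y\|(\|y\|+\|y'\|)\le Cs^{1/2}$, so it also contributes $O(s^{-1/6})$. Thus $y\to0$ in norm on $[r_1,\infty)$.

Finally, take a cut-off function $\psi$ with $\psi=1$ on $(0,r_1]$ and $\psi=0$ on $[r_*,\infty)$. Pairing with $\psi^2y$ and taking real parts, we get
\[
\|(\psi y)'\|^2+{\rm Re}\,\zeta\,\la V\psi y,\psi y\ra\le C .
\]
Both terms are non-negative. So a subsequence of $\psi y$ converges in norm, and weakly in the form domain. The limit vanishes for $r\geq1$, because $V>0$ on $(1,r_*)$. Testing against $C_c^\infty(0,1)$, where $V=0$, proves the claim.

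\smallskip
Let $\omega_0$ be the lowest eigenvalue of $A_D$, and let $y_0$ be its eigenfunction, extended by zero. Let $D$ be a closed disc about $\omega_0$ containing no other eigenvalue. Suppose that $D$ lies in the resolvent set of $A+\zeta V$ along a sequence $s\to\infty$. The claim, with $\|y\|=1$ and $u=0$, shows that the resolvents are uniformly bounded on $\pa D$. By the maximum principle they are uniformly bounded at $\omega_0$. The claim with $u=y_0$ then produces a solution of $(A_D-\omega_0)y_\infty=y_0$. This is impossible, as $A_D$ is self-adjoint.

For large $s$, therefore, $A+\zeta f^{-2}$ has a spectral point $z\in\zeta+D$. It is non-real, since $|{\rm Im}\,\zeta|\to\infty$. The function $f^{-2}$ is bounded and tends to $0$, so it is relatively compact with respect to $A$. Hence $z$ is an eigenvalue.
\qed

\smallskip
{\bf Proof of Theorem~\ref{t3}.} Let $1\le p<\infty$, $p\neq2$. By Lemma~\ref{eig}, there are $y\neq0$ and $z\notin\mathbb R$ with $(A+\zeta f^{-2})y=zy$. This equation is of Bessel type both for $r\le1$ and for large $r$. Near $0$, finite energy and $m-a>1$ force $y$ to be the even analytic solution. Near infinity, $y$ and its derivatives decay exponentially, because $y\in L^2$ and $z\notin\mathbb R$.

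Put $\vartheta=r^2\cosh^2t/(1+r^2\cosh^2t)$. The volume density is $fB^m=J\vartheta^{a/2}\cosh^{-a}t$, and on functions of $(r,t)$,
\[
\Delta=-A+\frac{a(1-\vartheta)}r\,\pa_r+f^{-2}\left(\pa_t^2-a\vartheta\tanh t\,\pa_t\right).
\]
Fix $0\neq\chi\in C_c^\infty(1,2)$ and let $\Phi_T=y(r)e^{\alpha t}\chi(t/T)$. This function is smooth on $M$. Cutting off in $r$ shows that it lies in the domain of $\Delta_p$. For $T\geq1$ and $T\le t\le2T$,
\[
|\Delta\Phi_T+z\Phi_T|\le Ce^{at/p}\Big(|y|+\frac{|y'|}r\Big)\Big(\frac1T+1-\vartheta\tanh t\Big).
\]
For each $r>0$, $\vartheta\tanh t$ increases to $1$ as $t\to\infty$. By dominated convergence,
\[
\|\Delta\Phi_T+z\Phi_T\|_{L^p}^p=o(T),\qquad\text{whereas}\qquad\|\Phi_T\|_{L^p}^p\geq T/C .
\]
The functions $\Phi_{2^j}$ have disjoint supports. So $\Delta_p+z$ is not Fredholm, and $z$ belongs to the $L^p$ essential spectrum. The case $p=\infty$ follows from the case $p=1$ by duality. With Lemma~\ref{curv}, this proves the theorem.
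\qed

\section{Further Discussions}

Minimal hypersurfaces provide a natural class of manifolds with a spectral Ricci bound. The following consequence needs no assumption on properness, volume growth, or the size of the second fundamental form.

\begin{cor}
Let $M^n$ be a complete non-compact two-sided minimal hypersurface of finite index, immersed in a manifold of non-negative sectional curvature. If $2\le n\le4$, its $L^p$ essential spectrum is $[0,+\infty)$ for all $p\in[1,+\infty]$. If $n=5$, this holds for $p=2$.
\end{cor}

{\bf Proof.} Let ${\rm II}$ be the second fundamental form. The Gauss equation and minimality give $\ric\geq-\frac{n-1}n|{\rm II}|^2$. Finite index implies stability outside a compact set~\cite{FC}, and there $\int|{\rm II}|^2\phi^2\le\int|\nabla\phi|^2$. Thus $M$ satisfies $S_\infty(\frac{n-1}n)$. It remains to note that $\frac{n-1}n<\gamma_n$ for $n\le4$, and that $\frac{n-1}n<\frac4{n-1}$ for $n=5$.
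\qed

\begin{remark}\label{growth}
For $n\geq4$ and any $\gamma>0$, there is a complete manifold of exponential volume growth which satisfies $S(\gamma,0)$. In the spirit of~\cite{LNN}, we shorten an axis. On $\mathbb R^{n-1}\times\mathbb R$, with $r=|x|$ and $0<\sigma<1$, let
\[
g=|dx|^2+f^2dt^2,\qquad f=\left(\frac{r^2+(1+t^2)^{-1/\sigma}}{r^2+1}\right)^{\sigma/2}.
\]
Then $f\geq(1+t^2)^{-1/2}$, with equality on the axis. So $g$ is complete, and the ball of radius $R+2$ about the origin contains $\{1\le r\le2,\ |t|<\sinh R\}$. This set has volume at least $C^{-1}\sinh R$.

The Ricci tensor has the two blocks $-\nabla_x^2f/f$ and $-\Delta_xf/f$, so $\ric\geq-C(n)\sigma/r^2$. Since $\pa_rf\geq0$, the field $Z=\frac{n-3}{2r}\pa_r$ gives $\int|\nabla\phi|^2\geq\frac{(n-3)^2}4\int\phi^2/r^2$, as in Lemma~\ref{curv}. Hence $S(\gamma,0)$ holds for small $\sigma$.
\end{remark}

Let $\gamma_n^*$ be the supremum of those $\gamma$ for which $S_\infty(\gamma)$ implies the conclusion of Theorem~\ref{t1}. We have proved that $2\le\gamma_2^*\le4$ and
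\[
\frac1{n-1}+\frac1{n-2}\le\gamma_n^*\le\frac2{n-2}\qquad(n\geq3).
\]
We expect that the upper bound is the true value, but have no proof of this.

\begin{conj}
For $n\geq3$, the conclusion of Theorem~\ref{t1} holds for all $\gamma<\frac2{n-2}$.
\end{conj}

\end{document}
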